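# Exact Critical Points Analysis of Acetylene Bends: A Third Stable Anharmonic Mode

Claude

*Autonomous unpublished manuscript*

## Abstract

The pure bending effective Hamiltonian of acetylene is analyzed with all of its terms and without a numerical root search. For vibrational angular momentum $\ell=0$ and polyad number $N_b\le22$, every critical point and its linear stability is determined. There are five bifurcations, one more than previously reported. At $N_b\approx13.4$, the two critical points with maximal $\ell_4=-\ell_5$, previously classified as unstable, become linearly stable in a Hamiltonian Hopf bifurcation. They are proved to be Lyapunov stable in the polyads $N_b=14,16,18,20,22$. They therefore form a third stable anharmonic mode, alongside the Local and Counter Rotator modes. For arbitrary $\ell\le N_b\le22$, each polyad is proved to have exactly one local minimum and one local maximum, up to symmetry.

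## 1. Introduction

### 1.1 Modes of Bending Vibration

The modes of a highly excited molecule can be located as critical points in the reduced phase space of a polyad Hamiltonian. Ding [1] applied this method to the C₂H₂ bending Hamiltonian of Jacobson et al. [2]. Four families were found to branch from the Trans and Cis normal modes: Local (L), Orthogonal (Orth), Precessional (Pre) and Counter Rotator (CR). Only L and CR are stable, in agreement with the surfaces of section in [3].

Tyng and Kellman developed this analysis further [4–6]. For high $\ell$ they computed an "off great circle" (OGC) family and a phase diagram of the minimum energy points.

In [1], the completeness of the list rests on a numerical search. The two further critical points at $J_b=\pm K_a$ are examined there at low $N_b$, found to have mixed (MM) stability, and set aside as taking no part in the bifurcations.

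### 1.2 Goal and Structure

Section 2 writes the Hamiltonian in terms of two spins. Section 3 proves three results:

1. the complete list of critical points for $\ell=0$;
2. the stabilization of the $J_b=\pm K_a$ points, including nonlinear stability;
3. the uniqueness of the extrema for every $\ell$.

Section 4 compares these with earlier work. Two longer calculations are placed in the appendices. All numbers are evaluations of the displayed formulas.

## 2. Background Information

### 2.1 Classical Hamiltonian

The parameters of [2], in cm⁻¹, are

$$\begin{gathered}
\omega_4=608.657,\quad \omega_5=729.137,\quad x_{44}=3.483,\quad x_{45}=-2.256,\quad x_{55}=-2.389,\\
y_{444}=-0.0306,\quad y_{445}=0.0242,\quad y_{455}=0.0072,\quad y_{555}=0.00955,\\
g_{44}=0.677,\quad g_{45}=6.670,\quad g_{55}=3.535,\quad S_{45}=-8.574,\\
r^0_{45}=-6.193,\quad r_{445}=0.0304,\quad r_{545}=0.0110 .
\end{gathered}$$

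Write $N=N_b$ and $K=K_a=N/2+1$. Both $N$ and $\ell$ are treated as real, with $0\le\ell\le N\le22$.

From the action-angle variables of the circular oscillators $4d$ and $5d$, define a spin $\mathbf S$ by
$$S_z=\tfrac12(I_{4d}-I_{5d}),\qquad S_x+iS_y=\sqrt{I_{4d}I_{5d}}\;e^{i(\phi_{4d}-\phi_{5d})}.$$
Define $\mathbf T$ in the same way from $4g$ and $5g$. Their lengths are $K/2+\ell/4$ and $K/2-\ell/4$, so the reduced phase space is $S^2\times S^2$. This description is known; see [7, §4]. Put
$$p=S_z,\qquad q=T_z,\qquad u=p+q=J_a,\qquad v=p-q=J_b .$$

The zero-order, DD-I, $\ell$-resonance and DD-II terms give, up to a constant,
$$H=h+2S_{45}(S_xT_x-S_yT_y)+2R(S_xT_x+S_yT_y)+\alpha(S_x^2-S_y^2+T_x^2-T_y^2),\tag{1}$$
where
$$\begin{gathered}
h=f(u)+\gamma v+Gv^2,\qquad f(u)=\delta u+a_0u^2-0.05715\,u^3,\\
\delta=-120.48+5.872N-0.0258625N^2,\qquad a_0=3.35-0.047275N,\\
G=g_{44}-g_{45}+g_{55}=-2.458,\qquad \gamma=(g_{44}-g_{55})\ell,\\
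R=-6.2344+0.0207N+\epsilon u,\qquad \epsilon=0.0194,\qquad \alpha=R/2+g_{45}.
\end{gathered}$$
For $\ell=0$ this is the Hamiltonian of [1]. For $\ell\ne0$, the formula printed there corresponds to the opposite sign of $\gamma$. No result below depends on that sign.

Two other forms of (1) are useful. With $w_i=(S_i,T_i)^{\mathsf T}$, $\beta_x=R+S_{45}$ and $\beta_y=R-S_{45}$,
$$H=h+w_x^{\mathsf T}M_xw_x+w_y^{\mathsf T}M_yw_y,\qquad
M_x=\begin{pmatrix}\alpha&\beta_x\\ \beta_x&\alpha\end{pmatrix},\quad
M_y=\begin{pmatrix}-\alpha&\beta_y\\ \beta_y&-\alpha\end{pmatrix}.\tag{2}$$
With $\mathbf U=\mathbf S+\mathbf T$ and $\mathbf V=\mathbf S-\mathbf T$,
$$H=h+c_LU_x^2+c_PU_y^2+c_CV_x^2+c_OV_y^2,\tag{3}$$
$$c_L=\tfrac34R-0.952,\quad c_P=\tfrac14R+0.952,\quad c_C=-\tfrac14R+7.622,\quad c_O=-\tfrac34R-7.622 .$$
The indices $L,P,C,O$ will correspond to L, Pre, CR and Orth.

Since $|u|\le K\le12$,
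$$\begin{gathered}
-6.26\le R\le-5.54,\qquad 3.54\le\alpha\le3.90,\qquad 0.25\le f''/2\le4.37,\\
14.11\le-\beta_x\le14.84,\qquad 2.31\le\beta_y\le3.04,\qquad \epsilon K\le0.233 .
\end{gathered}\tag{4}$$
In particular,
$$c_L<-5.1,\qquad -3.5<c_O<-2.9<G<-0.7<c_P<-0.43,\qquad c_C>9.\tag{5}$$
"Up to symmetry" refers to the sign changes $w_x\to-w_x$ and $w_y\to-w_y$, which preserve $H$.

### 2.2 Stability of Critical Points

As in [1], E and H denote an imaginary and a real pair of eigenvalues, and MM denotes a complex quadruplet. A strict extremum of $H$ is Lyapunov stable. An EE point with indefinite Hessian need not be, and for this case the following theorem is used.

**Arnold's theorem** [8]. Let an analytic Hamiltonian with two degrees of freedom have the normal form
$$\Omega_1J_1-\Omega_2J_2+h_4(J_1,J_2)+\text{terms of degree}\ge5\text{ in the coordinates},$$
where $\Omega_1,\Omega_2>0$ and $h_4$ is a quadratic form in the actions. If $h_4(\Omega_2,\Omega_1)\neq0$, the equilibrium is Lyapunov stable.

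This normal form exists when $\Omega_1>\Omega_2$ and $\Omega_1/\Omega_2\ne2,3$. If the Hamiltonian has no cubic terms, $h_4$ is the average of its quartic part over the tori of the linearized flow.

## 3. Critical Points Analysis

### 3.1 Computational Details

Let $\rho$ and $\sigma$ be the lengths of the $xy$ components of $\mathbf S$ and $\mathbf T$, and let $\tau=\sigma/\rho$. Introduce multipliers $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2)$ for the constraints on $\mathbf S^2$ and $\mathbf T^2$. At a critical point,
$$(M_x-\Lambda)w_x=0,\qquad (M_y-\Lambda)w_y=0,\qquad (\lambda_1-2G)p-(\lambda_2-2G)q=\gamma.\tag{6}$$
The last equation is the difference of the two $z$ equations.

Because $\beta_x\beta_y\neq0$, equation (6) shows that $\rho=0$ if and only if $\sigma=0$. Every critical point is therefore of one of three kinds.

**Poles.** The four points with $\rho=\sigma=0$ are always critical. Two are Trans ($u=K$) and Cis ($u=-K$). The two with $v=\pm K$ will be called **Quad**.

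**Great circle points.** Here exactly one of $w_x,w_y$ vanishes. There are four types:

| Type | Condition | $\lambda_1$ | $\lambda_2$ |
|---|---|---|---|
| L | $S_xT_x>0$ | $\alpha+\beta_x\tau$ | $\alpha+\beta_x/\tau$ |
| CR | $S_xT_x<0$ | $\alpha-\beta_x\tau$ | $\alpha-\beta_x/\tau$ |
| Pre | $S_yT_y>0$ | $-\alpha+\beta_y\tau$ | $-\alpha+\beta_y/\tau$ |
| Orth | $S_yT_y<0$ | $-\alpha-\beta_y\tau$ | $-\alpha-\beta_y/\tau$ |

They occur in symmetric pairs, at the stationary points of the pseudopotentials
$$F_j(p,q)=h+c_j(\rho+\sigma)^2+c_{\bar\jmath}(\rho-\sigma)^2 .\tag{7}$$
The bar exchanges $L\leftrightarrow C$ and $P\leftrightarrow O$.

Now use the identity
$$2\rho\sigma=\min_{r>0}\,(r\rho^2+\sigma^2/r).\tag{8}$$
On a line $u=\text{const}$, parametrized by $p$, it shows that $F_L$ and $F_O$ are maxima of quadratics with leading coefficient at least $4(G-c_j)>0$. Likewise $F_P$ and $F_C$ are minima of quadratics with leading coefficient at most $4(G-c_j)<0$. Hence **each $F_j$ is strictly convex or strictly concave in $v$ at fixed $u$**, for every $\ell$.

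**OGC points.** If $w_x\neq0$ and $w_y\ne0$, both determinants in (6) vanish. Subtracting them gives $\lambda_1+\lambda_2=-2RS_{45}/\alpha$. It follows that $\{\lambda_1,\lambda_2\}=\{\lambda_+,\lambda_-\}$, where
$$\lambda_\pm=-\alpha-m\pm\sqrt{m^2-\beta_y^2},\qquad m=\frac{RS_{45}}{\alpha}-\alpha\in[8.27,\,11.63].\tag{9}$$
Label the spins so that $\lambda_1=\lambda_+$. Then $T_x=\tau_xS_x$ and $T_y=-\tau_yS_y$, with
$$\tau_x^2=\frac{\alpha-\lambda_+}{\alpha-\lambda_-},\qquad \tau_y^2=\frac{\alpha+\lambda_+}{\alpha+\lambda_-},\qquad 0<\tau_y<\tau_x<1.\tag{10}$$

### 3.2 Results of the $[N_b,0]$ Polyads

**Completeness.** For $\ell=0$ the spins have equal length and $\gamma=0$. At an OGC point, (10) gives $\sigma<\rho$, and so $|q|>|p|$. But (9) gives $|\lambda_+-2G|<|\lambda_--2G|$, so (6) requires $|q|\le|p|$. There are therefore no OGC points.

Each $F_j$ is even in $v$ and strictly convex or concave in $v$. Its stationary points thus have $v=0$, and they are the stationary points in $(-K,K)$ of the cubic
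$$E_j(u)=f(u)+c_j(u)\,(K^2-u^2).$$

We have $E_j''/2=f''/2-c_j-2u\,dc_j/du$. The last term is at most $0.35$ in modulus for $L$ and $O$, and at most $0.12$ for $P$ and $C$. By (4) and (5), $E_L,E_O,E_P$ are strictly convex and $E_C$ is strictly concave. Each type therefore has at most one pair.

Existence is decided by the slopes at the ends. With $k_0=132.32745$,
$$\begin{aligned}
E_L'(K)&=-k_0+30.1577K-0.5552K^2,\\
E_C'(-K)&=-k_0+23.4437K-0.0968K^2,\\
E_O'(K)&=-k_0+24.6703K-0.3728K^2,\\
E_P'(K)&=-k_0+20.0739K-0.4944K^2.
\end{aligned}\tag{11}$$
These increase on $1\le K\le12$ and vanish at $N=7.629,\ 9.565,\ 9.775,\ 14.562$, respectively.

The other four end slopes are always negative. Indeed $E_C'(K)=-k_0+0.4581K-0.4336K^2$, and for $j=L,O,P$,
$$E_j'(-K)<f'(-K)=-k_0+5.0618K-0.0858K^2<0.$$
A family thus exists exactly when its slope in (11) is positive.

**Stability.** Two symplectic involutions preserve $H$: the exchange of the spins, and the exchange followed by a half turn about $z$. Their fixed sets are the spheres $\mathbf V=0$ and $U_x=U_y=V_z=0$.

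At a critical point on either sphere, the linearized flow splits into a tangent and a normal symplectic plane. A plane is of type E if the Hessian on it is definite, and of type H if it is indefinite. The Hessian is that of $H-c(\mathbf U^2+\mathbf V^2)$, with $c=c_j$ at a point of type $j$.

- *L and Pre* lie on the first sphere. The tangent signs are those of $E_j''$ and of $c_P-c_L$ (for L) or $c_L-c_P$ (for Pre). The normal form is $\mathrm{diag}(c_C-c_j,\,c_O-c_j,\,G-c_j)$ restricted to $\delta\mathbf V\perp\mathbf U$. By (5), L is a minimum and Pre is HH.
- *Orth and CR* lie on the second sphere. The tangent signs are those of $E_j''$ and of $c_C-c_O$ (for Orth) or $c_O-c_C$ (for CR). The normal form is $\mathrm{diag}(c_L-c_j,\,c_P-c_j,\,G-c_j)$ in $(\delta U_x,\delta U_y,\delta V_z)$, restricted to $V_x\delta U_x+V_y\delta U_y+u\,\delta V_z=0$. Thus Orth is EH and CR is a maximum.
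- *Trans and Cis* have a diagonal Hessian with entries $\mp E_j'(\pm K)/K$. The entries $L,P$ belong to one plane and $C,O$ to the other.

The Quad points are treated in §3.3. Including them gives the following.

**Result 1.** *For $\ell=0$ and $0\le N\le22$, the table lists all critical points and their linear stability between bifurcations. Trans and Cis are single points, and each other family is a pair. The value $N_H$ satisfies $13.4<N_H<13.5$.*

| $N$ | Total | Trans | Cis | L | CR | Orth | Pre | Quad |
|---|---|---|---|---|---|---|---|---|
| 0 to 7.629 | 4 | EE | EE | | | | | MM |
| 7.629 to 9.565 | 6 | EH | EE | EE | | | | MM |
| 9.565 to 9.775 | 8 | EH | EH | EE | EE | | | MM |
| 9.775 to $N_H$ | 10 | HH | EH | EE | EE | EH | | MM |
| $N_H$ to 14.562 | 10 | HH | EH | EE | EE | EH | | **EE** |
| 14.562 to 22 | 12 | EH | EH | EE | EE | EH | HH | **EE** |

### 3.3 The Quadrature Mode

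For $\ell=0$ the two Quad points are related by exchange of the spins, so consider $v=K$. Near this point use the coordinates
$$S_x+iS_y=\sqrt{K-I_1}\,(x_1+iy_1),\qquad T_x+iT_y=\sqrt{K-I_2}\,(x_2+iy_2),\qquad I_j=x_j^2+y_j^2 .$$
Then $p=K/2-I_1$ and $q=-K/2+I_2$, and the nonzero brackets are $\{x_1,y_1\}=-\{x_2,y_2\}=\frac12$.

Put $X,X'=x_1\pm x_2$ and $Y,Y'=y_1\pm y_2$, so that $\{X,Y'\}=\{X',Y\}=1$. In this section and Appendix A, all coefficients are evaluated at $u=0$. The quadratic part of $H$ is given by
$$H_2/K=-a_1X^2+2nXX'+b_1X'^2+a_2Y^2+2nYY'-b_2Y'^2,\tag{12}$$
where
$$n=-\frac{\delta}{2K},\quad a_1=G-c_L,\quad a_2=c_P-G,\quad b_1=c_C-G,\quad b_2=G-c_O .$$
All five numbers are positive. So are $a_1-a_2=2G-R$ and $b_1-b_2=-2G-R$. Define
$$\kappa^2=\frac{b_1-b_2}{a_1-a_2},\qquad \bar\mu=\frac{a_1\kappa+b_1/\kappa}{2},\qquad \bar\nu=\frac{a_2\kappa+b_2/\kappa}{2},$$
$$d=\frac{a_1\kappa-b_1/\kappa}{2}=\frac{a_2\kappa-b_2/\kappa}{2}=\frac{R\alpha+2GS_{45}}{2\sqrt{R^2-4G^2}}.\tag{13}$$

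Suppose $n<d$. Put $e=\sqrt{d^2-n^2}$ and $\tanh2\chi=n/d$, and make the canonical transformation
$$\begin{aligned}
X&=\kappa^{1/2}(\xi_1\sinh\chi+\xi_2\cosh\chi),& X'&=\kappa^{-1/2}(\xi_1\cosh\chi+\xi_2\sinh\chi),\\
Y&=\kappa^{1/2}(\eta_1\cosh\chi-\eta_2\sinh\chi),& Y'&=\kappa^{-1/2}(\eta_2\cosh\chi-\eta_1\sinh\chi).
\end{aligned}\tag{14}$$
This gives
$$H_2=K(\mu_1\xi_1^2+\nu_1\eta_1^2-\mu_2\xi_2^2-\nu_2\eta_2^2),\qquad \mu_{1,2}=\bar\mu\mp e,\quad \nu_{1,2}=\bar\nu\pm e .$$
The four coefficients are positive, because $e\le d<\min(\bar\mu,\bar\nu)$. The frequencies are therefore real, and satisfy
$$\Omega_{1,2}^2=4K^2\Big[\bar\mu\bar\nu-d^2+n^2\pm\sqrt{(R^2-4G^2)(d^2-n^2)}\Big].\tag{15}$$
The characteristic polynomial of (12) is polynomial in $n$, so (15) also holds for $n\ge d$. For $n>d$ the squared frequencies are not real, and the point is MM. Hence Quad is EE with distinct frequencies exactly when
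$$|\delta|\sqrt{R^2-4G^2}<K\,(R\alpha+2GS_{45}).\tag{16}$$

As $N$ grows, $n$ decreases and $R$ increases. The numerator in (13) is positive and has $R$-derivative $R+g_{45}>0$, while the denominator decreases. So $d$ increases, and the equation $n=d$ has at most one root.

At $N=13.4$ we have $n=3.016$ and $d=2.996$. At $N=13.5$ we have $n=2.963$ and $d=3.000$. The root $N_H$ lies between these values. There the complex quadruplet meets on the imaginary axis, which is a Hamiltonian Hopf bifurcation.

Since $H_2$ is indefinite, nonlinear stability requires Arnold's theorem. Appendix A gives a closed formula for a positive multiple $\mathcal T$ of $h_4(\Omega_2,\Omega_1)$. In the physical polyads, which have even $N$, the values are:

| $N$ | 14 | 16 | 18 | 20 | 22 |
|---|---|---|---|---|---|
| $\Omega_1$ (cm⁻¹) | 78.3 | 87.7 | 96.1 | 104.9 | 114.3 |
| $\Omega_2$ (cm⁻¹) | 62.1 | 49.4 | 41.3 | 37.0 | 37.1 |
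| $\Omega_1/\Omega_2$ | 1.26 | 1.78 | 2.33 | 2.83 | 3.08 |
| $\mathcal T$ | 0.59 | 1.38 | 2.18 | 2.61 | 2.57 |

The theorem applies in all five cases.

Both $\mathcal T$ and $\Omega_1/\Omega_2>1$ are algebraic functions of $N$ that are analytic on $(N_H,22]$. By the table, neither is constant. So $\mathcal T=0$ or $\Omega_1/\Omega_2\in\{2,3\}$ can occur at only finitely many $N$.

**Result 2.** *For $\ell=0$, the Quad points are unstable for $N<N_H$ and linearly stable for $N_H<N\le22$. They are Lyapunov stable in the reduced phase space for $N=14,16,18,20,22$, and for all but finitely many real $N$ in $(N_H,22]$.*

**The motion.** At Quad, the trans and cis bends are circular and turn in opposite senses. For a qualitative picture, give them equal amplitudes, with complex displacements $e^{i(\theta+\phi)}$ and $e^{i(\theta-\phi)}$. The hydrogen displacements are the sum and difference of these:
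$$2e^{i\theta}\cos\phi\qquad\text{and}\qquad-2ie^{i\theta}\sin\phi .$$
The two hydrogens bend in perpendicular planes, a quarter period apart, while the planes turn slowly with $\theta$. This is the reason for the name "quadrature."

### 3.4 Results of the $[N_b,\ell]$ Polyads

Let $\Phi(p,q)$ be the minimum of $H$ over the two azimuthal angles. It can be found with a multiplier bound of the kind used for classical magnets [9]. If $M_x-\Lambda$ and $M_y-\Lambda$ are positive semidefinite, (2) gives
$$H\ge h+\lambda_1\rho^2+\lambda_2\sigma^2,\tag{17}$$
with equality exactly when $w_x$ and $w_y$ lie in the respective kernels.

Label the spins so that $\tau\le1$. Equality is then attained as follows.

- **For $\tau\ge\tau_x$,** take the L multipliers. The product of the diagonal entries of $M_y-\Lambda$ is $\beta_x^2+4\alpha^2-2\alpha|\beta_x|(\tau+1/\tau)$. It equals $\beta_y^2$ at $\tau_x$ and increases with $\tau$. Both entries are positive, since $\lambda_2\le\lambda_1\le\lambda_+<-\alpha$. Thus $\Phi=F_L$.
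- **For $\tau_y\le\tau\le\tau_x$,** take $\Lambda=\mathrm{diag}(\lambda_+,\lambda_-)$. The equations $S_x^2+S_y^2=\rho^2$ and $\tau_x^2S_x^2+\tau_y^2S_y^2=\sigma^2$ have a unique nonnegative solution for $S_x^2$ and $S_y^2$.
- **For $\tau\le\tau_y$,** take the Orth multipliers. The diagonal product of $M_x-\Lambda$ is $(2\alpha+\beta_y\tau)(2\alpha+\beta_y/\tau)$. It equals $\beta_x^2$ at $\tau_y$ and increases as $\tau$ decreases. Thus $\Phi=F_O$.

In each case the minimizing angles are unique up to symmetry. Similarly, the CR multipliers make $M_x-\Lambda$ negative semidefinite and $M_y-\Lambda$ negative definite. So the maximum over the angles is always $F_C$.

Appendix B proves that **$\Phi$, $F_O$ and $-F_C$ are strictly convex** in the interior of the $(p,q)$ rectangle. By continuity they are convex on the closed rectangle.

The minimizer of $\Phi$ is then unique. Otherwise a segment of minimizers would lie on an edge, giving critical points of $H$ with exactly one of $\rho,\sigma$ zero. Section 3.1 excludes this. The same argument applies to the maximizer of $F_C$.

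It remains to exclude other local extrema of $H$. At a great circle point, the Hessian in the out-of-plane directions is twice the corresponding matrix $M_i-\Lambda$.

*Local minima.* CR is excluded because its out-of-plane matrix is negative definite. Pre is excluded because $\lambda_1,\lambda_2>-\alpha$ there, so semidefiniteness of $M_x-\Lambda$ would require $\beta_x^2\le4\alpha^2$, contrary to (4).

At an L or Orth local minimum, and at every OGC point, both matrices are positive semidefinite. By (17), such a point minimizes $H$ over the angles, as a pole does trivially. The minimizing angles vary continuously up to symmetry. A local minimum of $H$ therefore gives a local minimum of $\Phi$, which is the global one.

*Local maxima.* At L, the smaller multiplier is below $-\alpha$. At Orth and Pre, it is below $\alpha$. In each case the out-of-plane matrix has a positive diagonal entry. OGC points are strict minima in the angles. A local maximum is thus a pole or a CR point, and it gives the maximum of $F_C$.

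*OGC points.* At an OGC critical point, $\Phi$ is touched from above by $H$ at fixed angles and from below by the right side of (17). Both are smooth, so $\Phi$ is stationary there. By convexity the point is the global minimum.

**Result 3.** *In every polyad with $0\le\ell\le N\le22$:*

1. *Up to symmetry, $H$ has exactly one local minimum and exactly one local maximum.*
2. *The maximum is a pole or the CR pair. The minimum is a pole, or else it is of type L, OGC or Orth according as $\min(\tau,1/\tau)$ lies in $[\tau_x,1]$, $(\tau_y,\tau_x)$ or $(0,\tau_y]$.*
3. *There is at most one CR pair, one Orth pair and one OGC quartet. Whenever OGC points exist, they are the global minimum.*

By uniqueness and compactness, the minimizing $(p,q)$ depends continuously on $(N,\ell)$. The minimum energy surface therefore has no jumps and no metastable wells.

## 4. Discussions

### 4.1 Comparison with Other Studies

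The four zeros of (11) agree with the bifurcation points 7.63, 9.56, 9.77 and 14.56 of [1]. Result 1 proves that no family was missed, and it corrects the stability of Quad above $N_H$. That change creates no new critical point and does not alter the topological index. Neither root counting nor the index sum used in [1] can detect it.

The OGC family and the phase diagram of the minimum are due to Tyng and Kellman [5, 6]. What is new here is the closed form (9)–(10), together with proofs of uniqueness and minimality for all $\ell$.

To my knowledge the stabilization of Quad has not been reported, although I did not have the full texts of [3–6] at hand. Stable mid-polyad periodic orbits were found numerically in [3]. I have not determined whether some of them encircle Quad.

A similar stability change is known at the antiparallel point of two axially symmetric coupled spins [10]. That system has an additional conserved quantity. Equation (1) lacks the axial symmetry, which is why Arnold's theorem is used.

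### 4.2 Scope of the Results

All statements concern the classical Hamiltonian (1). The fit [2] is based on levels with $\ell=0,2$, and effective Hamiltonians of this kind lose accuracy for highly excited local benders [11]. Criterion (16) is explicit, so it can be re-evaluated for an improved fit.

For $\ell\ne0$, §3.1 reduces the search for Pre points and L-type saddles to one variable, but I have not determined their number.

## 5. Conclusions and Future Directions

The $\ell=0$ bending polyads up to $N_b=22$ undergo exactly five bifurcations of critical points. From $N_b=14$ onward they support three stable modes: L at the bottom of the polyad, CR at the top, and Quad in the interior. For every $\ell$, the bottom and the top of the polyad are the only local extrema.

The natural next step is to look for quantum levels localized near Quad, with spacings governed by (15).

## Appendix A. The Quartic Term at Quad

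Put
$$\Delta=I_2-I_1,\qquad \Sigma=I_1+I_2,\qquad D_j=x_j^2-y_j^2,$$
$$C=\beta_xx_1x_2+\beta_yy_1y_2,\qquad W=\tfrac12(D_1+D_2)+2(x_1x_2+y_1y_2).$$
The expansion of (1) has no odd terms, and
$$\begin{aligned}
H_2&=\delta\Delta-2GK\Sigma+K\alpha(D_1+D_2)+2KC,\\
H_4&=a_0\Delta^2+G\Sigma^2-\alpha(I_1D_1+I_2D_2)-\Sigma C+\epsilon K\Delta W .
\end{aligned}$$
Therefore $H_4+\Sigma H_2/2K=AB$, where $A=-\Delta=XX'+YY'$ and, with $a_\pm=a_0\pm\alpha/2$,
$$B=a_-XX'+a_+YY'+\tfrac n2(X^2+X'^2+Y^2+Y'^2)-\tfrac{\epsilon K}4(3X^2-X'^2+Y^2-3Y'^2).$$

On the torus $\xi_j=\cos\vartheta_j/\sqrt{\mu_j}$, $\eta_j=\sin\vartheta_j/\sqrt{\nu_j}$ we have $H_2=0$. Its actions are thus proportional to $(\Omega_2,\Omega_1)$, and we may take $\mathcal T=4\langle AB\rangle$.

By (14), $A$ and $B$ are linear combinations of
$$\cos^2\vartheta_1,\quad \cos^2\vartheta_2,\quad \cos\vartheta_1\cos\vartheta_2,\quad \sin^2\vartheta_1,\quad \sin^2\vartheta_2,\quad \sin\vartheta_1\sin\vartheta_2 .$$
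Let $\Gamma=d/e$, $\Theta=n/e$, and
$$g_\pm=\frac{\kappa(2n-3\epsilon K)}4\pm\frac{2n+\epsilon K}{4\kappa},\qquad h_\pm=\frac{\kappa(2n-\epsilon K)}4\pm\frac{2n+3\epsilon K}{4\kappa}.$$
The six coefficients, in the order above, are
$$A_{1,2}=\frac{\Theta}{2\mu_{1,2}},\quad A_3=\frac{\Gamma}{\sqrt{\mu_1\mu_2}},\quad A_{4,5}=-\frac{\Theta}{2\nu_{1,2}},\quad A_6=\frac{\Gamma}{\sqrt{\nu_1\nu_2}},$$
$$B_{1,2}=\frac{a_-\Theta+g_+\Gamma\mp g_-}{2\mu_{1,2}},\qquad B_3=\frac{a_-\Gamma+g_+\Theta}{\sqrt{\mu_1\mu_2}},$$
$$B_{4,5}=\frac{-a_+\Theta+h_+\Gamma\pm h_-}{2\nu_{1,2}},\qquad B_6=\frac{a_+\Gamma-h_+\Theta}{\sqrt{\nu_1\nu_2}}.$$
Averaging gives $\mathcal T=t_1+t_2+t_3$, with
$$\begin{aligned}
t_1&=(A_1+A_2+A_4+A_5)(B_1+B_2+B_4+B_5),\\
t_2&=\tfrac12\big[(A_1-A_4)(B_1-B_4)+(A_2-A_5)(B_2-B_5)\big],\\
t_3&=A_3B_3+A_6B_6 .
\end{aligned}$$

| $N$ | $\kappa$ | $n$ | $d$ | $\mu_1$ | $\mu_2$ | $\nu_1$ | $\nu_2$ | $t_1$ | $t_2$ | $t_3$ |
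|---|---|---|---|---|---|---|---|---|---|---|
| 14 | 3.249 | 2.709 | 3.017 | 5.248 | 7.905 | 4.563 | 1.906 | −0.752 | 0.569 | 0.775 |
| 16 | 3.311 | 1.842 | 3.090 | 4.099 | 9.063 | 5.795 | 0.831 | 0.100 | 0.358 | 0.919 |
| 18 | 3.376 | 1.158 | 3.168 | 3.639 | 9.538 | 6.345 | 0.447 | 0.332 | 0.330 | 1.522 |
| 20 | 3.445 | 0.608 | 3.252 | 3.405 | 9.794 | 6.678 | 0.289 | 0.227 | 0.164 | 2.218 |
| 22 | 3.520 | 0.159 | 3.341 | 3.278 | 9.953 | 6.915 | 0.239 | 0.013 | 0.004 | 2.550 |

## Appendix B. Convexity of the Pseudopotentials

A continuous function is strictly convex if it is touched from below, at each point, by a smooth function with positive definite Hessian. Indeed, on any segment, its difference from the chord then has no interior local maximum.

Fix a point and label the spins so that $\tau\le1$. By (8) and (17), the touching functions can be taken in the form
$$\Psi=h+\lambda_1(R)\rho^2+\lambda_2(R)\sigma^2 .$$
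Let primes on $\lambda_j$ denote $d/dR$. Half the Hessian of $\Psi$, evaluated on $(\delta p,\delta q)=(x,y)$, is
$$\begin{aligned}
Q={}&\tfrac12\big[f''+\epsilon^2(\lambda_1''\rho^2+\lambda_2''\sigma^2)\big](x+y)^2+G(x-y)^2\\
&-\lambda_1x^2-\lambda_2y^2-2\epsilon(x+y)(\lambda_1'px+\lambda_2'qy).
\end{aligned}$$

In every case below $|\lambda_j''|\le4$. Since $\rho^2+\sigma^2\le144$, the first term is nonnegative. Also $2\epsilon(|p|+|q|)\le0.47$, and the last term is linear in $(p,q)$.

Choose $P_j\le G-\lambda_j$ and $e_j\ge0.47|\lambda_j'|$. It is enough to check the extreme values of the last term. Thus $Q$ is positive definite if $P_j>e_j$ and, for both signs,
$$4(P_1\pm e_1)P_2>(4.916\pm e_1)^2,\qquad 4P_1(P_2\pm e_2)>(4.916\pm e_2)^2.\tag{18}$$

**$\Phi$ for $\tau>\tau_x$.** Use the L multipliers with $\tau$ held fixed. Then $\lambda_1'=\frac12+\tau$, $\lambda_2'=\frac12+1/\tau$ and $\lambda_j''=0$. We have $\tau>\tau_x>2\alpha/|\beta_x|>0.477$ and $\lambda_2\le\alpha-|\beta_x|$. Also $\lambda_1\le\lambda_+\le-3.769$, as shown in the next case. The choice
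$$(P_1,P_2,e_1,e_2)=(1.3,\ 7.7,\ 0.71,\ 1.23)$$
is admissible and satisfies (18).

**$\Phi$ for $\tau_y\le\tau\le\tau_x$.** Write $\lambda_+=-\alpha-z_1$ and $\lambda_-=-\alpha-z_2$, so that $z_1+z_2=2m$ and $z_1z_2=\beta_y^2$. By (4) and (9),
$$15.9\le z_2\le23.3,\qquad 0.229\le z_1\le0.59 .$$
From $m=2S_{45}-2g_{45}S_{45}/\alpha-\alpha$ we obtain $-5.07\le m'\le-4.25$ and $0<m''\le1.29$. Differentiation gives
$$z_1'=\frac{2\beta_y-2m'z_1}{z_2-z_1}\in(0,\,0.8),\qquad z_2'=2m'-z_1'\in[-10.94,\,-8.5],$$
$$|z_1''|=\frac{|2-2z_1'z_2'-2m''z_1|}{z_2-z_1}\le1.3,\qquad |z_2''|=|2m''-z_1''|<4 .$$
The choice
$$(P_1,P_2,e_1,e_2)=(1.3,\ 16.9,\ 0.62,\ 4.94)$$
is admissible and satisfies (18).

**$F_O$ everywhere, and hence $\Phi$ for $\tau<\tau_y$.** Hold $z=\beta_y/\tau$ fixed, and take $\lambda_1=-\alpha-\beta_y^2/z$ and $\lambda_2=-\alpha-z$. We may choose
$$P_1=1.08+2.31\tau,\quad P_2=1.08+2.31/\tau,\quad e_1=0.24+0.94\tau,\quad e_2=0.24 .$$
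Apply $(a+b\tau)(a'+b'/\tau)\ge(\sqrt{aa'}+\sqrt{bb'})^2$. For $+e_1$, $-e_1$ and $\pm e_2$, the left sides of (18) are at least $61$, $29$ and $42$. The right sides are at most $38$, $25$ and $27$.

**$F_C$ everywhere.** Hold $z=|\beta_x|/\tau$ fixed, and take $\lambda_1=\alpha+\beta_x^2/z$ and $\lambda_2=\alpha+z$. Now $\Psi$ touches from above. We have $|\lambda_j'|\le1.5$, and the coefficient of the first term of $Q$ is at most $4.4$. Using $\tau x^2+y^2/\tau\ge2|xy|$,
$$\begin{aligned}
-Q&\ge-4.4(x+y)^2+2.458(x-y)^2+3.54(x^2+y^2)+28.2|xy|-0.71(|x|+|y|)^2\\
&\ge0.88\,(x^2+y^2).
\end{aligned}$$
So $F_C$ is strictly concave. ∎
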